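\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\def\dashint{\operatorname%
{\,\,\text{\bf--}\kern-.98em\DOTSI\intop\ilimits@\!\!}}
\makeatother

\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\fM{\mathfrak{M}}
\newcommand\sfu{{\sf u}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
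\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal weights and mixed norms]
{Optimal weights and mixed norms for fully nonlinear elliptic and parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear elliptic and parabolic operators with a prescribed ellipticity set, which are almost convex and almost VMO. For every $p\in(1,\infty)$ we characterize the $A_p$-weights for which these operators obey the weighted Sobolev estimates in the whole space. We also find all mixed norms in which the estimates hold for every ellipticity constant. For Pucci's class of elliptic operators with fixed trace we find the exact range of $p$, which may extend below $d/2$.
\end{abstract}

\maketitle

\mysection{Introduction}

In this article we determine for which weights and mixed norms the whole-space Sobolev estimates of Dong and Krylov \cite{DK19} for fully nonlinear equations are true. For linear equations with VMO coefficients such estimates hold for all $p\in(1,\infty)$, all Muckenhoupt weights $w\in A_p$, and in mixed norms (see \cite{DK18}). In the nonlinear theory the free term is usually controlled by the Aleksandrov maximum principle, which forces large exponents and small classes of weights. We want to separate the restrictions inherent in the problem from those coming from the method.

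Denote by $\bS$ the space of symmetric $d\times d$ matrices and by $\bS_\delta$, $\delta\in(0,1)$, the set of those with spectrum in $[\delta,\delta^{-1}]$. Fix a nonempty closed convex set $\cA\subset\bS_\delta$. We deal with the operators
$$
F[u]=F(D^2u,x)\quad\text{and}\quad\partial_tu+F(D^2u,t,x),
$$
where $F$ satisfies the relaxed convexity and VMO conditions of \cite{DK19} at scales up to $R_0$, with ellipticity set $\cA$ (Assumptions \ref{as1} and \ref{as2}). The choice $\cA=\bS_\delta$ gives the setting of \cite{DK19}. The estimate in question is
\begin{equation}\label{intro}
\|D^2u\|_X+\sqrt\lambda\|Du\|_X+\lambda\|u\|_X\le N\|F[u]-\lambda u\|_X,\quad\lambda\ge R_0^{-2},
\end{equation}
with $\partial_tu$ included on both sides in the parabolic case. Put $n=d$ in the elliptic case and $n=d+1$ in the parabolic one. In \cite{DK19} estimates of this type are proved for $X=L_p(w)$ with $p>n$, $w\in A_{p/n}$, and for $X=L_{p_1,\dots,p_n}$ with all $p_j>n$. We have three main results.

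First, let $p\in(1,\infty)$ and $w\in A_p$. Theorem \ref{thW} says that \eqref{intro} holds in $L_p(w)$ for all our operators \emph{if and only if}
$$
\Big(\dashint_Qw\Big)^{1/p}\Big(\dashint_QW^{p'}w^{1-p'}\Big)^{1/p'}\le K\dashint_{2Q}W,\qquad p'=\frac p{p-1},
$$
for all (parabolic) balls $Q$ and all nonnegative solutions $W$ in $2Q$ of linear adjoint equations with $\cA$-valued coefficients. For $W=1$ this is Muckenhoupt's condition.

Second, Theorem \ref{thM} says that \eqref{intro} holds in $L_{p_1,\dots,p_n}$, where $p_1$ is the innermost exponent, for every $\delta$ \emph{if and only if}
\begin{equation}\label{mixed}
\sum_{j=1}^n\frac1{\min(p_1,\dots,p_j)}\le1.
\end{equation}
For the space $L_q(\bR;L_p(\bR^d))$ this reads $d/p+1/\min(p,q)\le1$, instead of $p,q>d+1$. The theorem also allows weights. For instance, $|x_1|^q$ is admissible in $L_p$, $p>n$, for $-1<q<p-n$, whereas $|x_1|^q\in A_{p/n}$ means that $-1<q<(p-n)/n$.

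Third, for elliptic operators and Pucci's class $\cA=\{a:\tr a=1,\ a\ge\delta I\}$, estimate \eqref{intro} holds in $L_p$ \emph{if and only if}
$$
p>d\big(1-(d-1)\delta\big),
$$
see Theorem \ref{thP}. This threshold takes all values in $[1,d)$. In all three results necessity concerns \eqref{intro} as a whole, including the term $\lambda\|u\|_X$, and it is shown on an operator which is convex and does not depend on $(t,x)$. We do not treat the estimates near a lateral boundary, which are also given in \cite{DK19}.

As in \cite{DK19}, we compare $u$ with a solution of a convex equation and estimate mean oscillations of $D^2u$. What changes is the comparison step. We write the error as a difference of two nonnegative supersolutions and bound their Hessians through their $L_1$ norms, using the estimates of Evans \cite{Ev85}, Lin \cite{Lin86}, and Krylov \cite{Kr12}. No bound on the maximum of the error is needed. The free term then enters through a maximal operator $\fM$ built from Green's potentials, and the boundedness of $\fM$ in $L_p(w)$ turns out to be necessary as well. The study of $\fM$ rests on the idea of Fabes and Stroock \cite{FS84} of applying Gehring's lemma to adjoint solutions.

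The $W^2_p$ theory for $p>d$ is due to Caffarelli (see \cite{CC95}). Escauriaza \cite{Es93} extended it to $p>d_0$, where $d_0\in[d/2,d)$ is an exponent above which the maximum principle is valid. Byun, Lee, and Palagachev \cite{BLP16} treated weights in $A_{p/d_0}$. Dong and Kitano \cite{DKi23} obtained $L_p$ estimates for subsolutions and compared the critical exponents of the $W^2_p$ estimate and of the maximum principle. The best value of $d_0$ was the subject of Pucci's conjecture, proved in the plane in \cite{AIM06} and recently in all dimensions by Chen, Trudinger, and Wang \cite{CTW26} and by Hung and Wu \cite{HW26}. For Pucci's class it is $\max\{d/2,\,d(1-(d-1)\delta)\}$, and \cite{CTW26} also finds it for $\bS_\delta$. Even with these values, the approach through the maximum principle does not reach $p<d/2$, and $A_{p/d_0}$ is in general smaller than the class found here. We use \cite{CTW26,HW26} only in Section \ref{secP}. Necessary conditions on weights for the Laplacian are discussed in \cite{CD18}. Aleksandrov estimates with different exponents in $t$ and $x$ go back to Nazarov \cite{Na87} (see also \cite{Kr21}), and Lemma \ref{lemA} adapts his interpolation idea. The example in Lemma \ref{lemE} is a staircase construction in the spirit of \cite{CFM05}. For parabolic counterexamples in one space dimension see \cite{DL26}.

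Sections \ref{secN} and \ref{secG} contain the tools. In Section \ref{secB} we reduce the Sobolev estimates to the boundedness of $\fM$. Weights, mixed norms, and the critical exponent are treated in Sections \ref{secW}, \ref{secM}, and \ref{secP}, respectively. A vector-valued maximal inequality is placed in the appendix.

\mysection{Partitions and maximal functions}\label{secN}

We handle both types of equations at once. Set $\kappa=0$, $z=x$ in the elliptic case and $\kappa=1$, $z=(t,x)$ in the parabolic case. Thus $z\in\bR^n$, $n=d+\kappa$. We assume $n\ge2$ and put $\bar d=d+2\kappa$. Introduce
$$
Q_r(z)=(t-r^2,t+r^2)\times B_r(x),\quad C_r(z)=(t,t+r^2)\times B_r(x),
$$
omitting $z$ if $z=0$. The sets $Q=Q_r(z)$ are the balls of the metric $|x-y|\vee|t-\sigma|^{1/2}$, and we call them balls. We write $cQ=Q_{cr}(z)$. The Hardy--Littlewood operator $\bM$ and the classes $A_p$ refer to these balls; see \cite{Gr09} for the standard facts about weights. By $\partial'$ we mean the lateral surface together with the upper base. If $\kappa=0$, everything involving $t$ is dropped, so that $Q_r=C_r=B_r$, $\partial'=\partial$, and $W^{1,2}_q=W^2_q$.

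Let $\Omega=\bR^d$ if $\kappa=0$, and $\Omega=(S,\infty)\times\bR^d$ with $S\in[-\infty,\infty)$ if $\kappa=1$. Functions given in $\Omega$, and their derivatives, are continued by zero whenever we take their norms or maximal functions.

Throughout, $X$ is a space of one of two kinds. Either $X=L_p(w)=L_p(\bR^n,w\,dz)$ with $p\in(1,\infty)$ and $w\in A_p$, or
\begin{equation}\label{norm}
\|f\|_X=\Big(\int_\bR\cdots\Big(\int_\bR|f|^{p_1}w_1(z_1)\,dz_1\Big)^{p_2/p_1}\cdots w_n(z_n)\,dz_n\Big)^{1/p_n}.
\end{equation}
Here $z_1,\dots,z_n$ are the coordinates of $z$ listed in any order, $p_j\in(1,\infty)$, and $w_j\in A_{p_j}(\bR)$. The dual $X'$ of $X$ with respect to $\int fg\,dz$ is of the same kind. The operator $\bM$ is bounded in $X$ and $X'$ by Muckenhoupt's theorem and Lemma \ref{lemApp}. In particular,
\begin{equation}\label{avg}
\dashint_{2Q}|f|\le N\frac{\|f\|_X}{\|I_Q\|_X},\qquad\|I_{Q_R}\|_X\le NR^{\bar d}\|I_{Q_1}\|_X\quad(R\ge1).
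\end{equation}
Dependence of a constant on $X$ means dependence on the exponents and on the Muckenhoupt constants of the weights.

Let $W_X(\Omega)$ be the space of $u$ such that $u,Du,D^2u,\kappa\partial_tu\in X$, and set
$$
Hu=|D^2u|+\kappa|\partial_tu|.
$$
Fix a nonnegative $\eta\in C_0^\infty(C_1)$, radial in $x$ and with unit integral, and put
$$
u_\rho(t,x)=\int\eta(\sigma,y)u(t+\rho^2\sigma,x+\rho y)\,dyd\sigma.
$$
Since $|f_\rho|\le N\bM f$, mollification, cut-offs, and dominated convergence show that the restrictions of $C_0^\infty(\bR^n)$ functions are dense in $W_X(\Omega)$.

\begin{lemma}\label{lemS}
If $u\in C^{1,2}(\Omega)$, then at any $z\in\Omega$
$$
|u-u_\rho|+\rho|Du-Du_\rho|\le N\rho^2\bM(Hu),\qquad|u_\rho|+\rho|Du_\rho|\le N\dashint_{C_\rho(z)}|u|.
$$
\end{lemma}

Proof. The second inequality is obvious. As $\eta$ is radial, $y\eta=D_y\tilde\eta$ with $\tilde\eta\in C_0^\infty(C_1)$. Hence
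$$
\partial_\rho u_\rho=\rho\int\big(2\kappa\sigma\eta\,\partial_tu-\tilde\eta\,\Delta u\big)\,dyd\sigma,
$$
where the derivatives of $u$ are taken at $(t+\rho^2\sigma,x+\rho y)$. Differentiating the kernels we see that $|\partial_\rho u_\rho|+\rho|\partial_\rho Du_\rho|\le N\rho\,\bM(Hu)$. It remains to integrate in $\rho$. \qed

Given $l_0>0$, cut $\Omega$, up to a null set, into translates of $(0,l_0^2)\times(0,l_0)^d$. Call them the top cells, of size $l_0$. Then repeatedly divide each cell of size $l$ into $2^{\bar d}$ cells of size $l/2$. The following replaces the local Fefferman--Stein theorem of \cite{DK19}. The argument is that of Lerner \cite{Le10}.

\begin{lemma}\label{lemL}
Let $\gamma\in(0,1]$, let $h$ be a bounded $\bS$-valued function on $\Omega$, and let $g\ge0$. Suppose that for every cell $P$
$$
g_P:=\Big(\dashint_P|h-c_P|^\gamma\Big)^{1/\gamma}\le\inf_Pg,
$$
where $c_P=0$ for the top cells and $c_P\in\bS$ minimizes the integral for the other cells. Then $\|h\|_X\le N(d,\gamma,X)\|g\|_X$.
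\end{lemma}

Proof. Select all top cells. Once $P$ is selected, select also the maximal cells $P'\subset P$ such that $\dashint_{P'}|h-c_P|^\gamma>2g_P^\gamma$. Their total measure is at most $|P|/2$. On the remaining part $E_P$ of $P$ we have $|h-c_P|^\gamma\le2g_P^\gamma$ (a.e.). By the maximality of $P'$ and the choice of $c_{P'}$,
$$
|c_{P'}-c_P|^\gamma\le2\dashint_{P'}|h-c_P|^\gamma\le2^{\bar d+2}g_P^\gamma.
$$
Almost every point lies in only finitely many selected cells. Hence $|h|\le N\sum g_PI_P$ (a.e.), the sum being over the selected cells. The sets $E_P$ are disjoint and $|E_P|\ge|P|/2$, so for $\phi\ge0$
$$
\int|h|\phi\le N\sum g_P|E_P|\dashint_P\phi\le N\int g\,\bM\phi\le N\|g\|_X\|\phi\|_{X'}.
$$
The lemma follows by duality. \qed

\mysection{Green's potentials}\label{secG}

Set $L_a=\kappa\partial_t+a^{ij}D_{ij}$. A \emph{coefficient} is a measurable $\cA$-valued function $a$ on $\bR^n$. Since $\cA$ is convex, mollifications of a coefficient are smooth coefficients. Let $G$ be a Lipschitz function on $\bS$ whose gradient lies in $\cA$ wherever it exists. Then $G(A)-G(B)$ is between the minimum and the maximum of $a^{ij}(A-B)_{ij}$ over $a\in\cA$. It therefore equals $a^{ij}(A-B)_{ij}$ for some $a\in\cA$, which can be chosen measurably. We refer to this as linearization.

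We use four known facts. In them $U$ is $Q_r$ or $C_r$, the matrix $a$ is measurable and $\bS_\delta$-valued, and the constants depend only on $d$ and $\delta$.

(a) \emph{The Aleksandrov estimate} \cite[Ch.~9]{GT}, \cite[Ch.~VII]{Li96}. If $u\in W^{1,2}_n(U)$ and $u\le0$ on $\partial'U$, then $u\le Nr^2\big(\dashint_U|(L_au)^-|^n\big)^{1/n}$.

(b) \emph{The local maximum principle} (same references). If $u\in W^{1,2}_n(C_r)$ and $L_au\ge0$, then $\sup_{C_{r/2}}u\le N\big(\dashint_{C_r}(u^+)^{1/2}\big)^2\le N\dashint_{C_r}u^+$.

(c) \emph{Convex equations} \cite[Theorem 2.1]{Kr13}, \cite[Theorems 1.9 and 2.1]{Kr18}, \cite{CC95,Li96}. Let $\bar F$ be convex on $\bS$, $\bar F(0)=0$, and $D\bar F\in\bS_\delta$. For bounded $f$ and smooth data on $\partial'U$, the equation $\kappa\partial_tv+\bar F(D^2v)=f$ has a unique solution, which is in $W^{1,2}_q(U)$ for all $q<\infty$. If $f=0$ and $U=C_r$, then by the Evans--Krylov theorem, for some $\alpha\in(0,1)$,
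$$
\sup_{C_{r/4}}|D^2v|+r^\alpha[D^2v]_{\alpha;C_{r/4}}\le Nr^{-2}\sup_{C_{r/2}}|v|.
$$

(d) \emph{Supersolutions} \cite[Corollaries 1.3 and 1.5]{Kr12}. There is $\gamma\in(0,1]$ with the following property. If $h\in W^{1,2}_n((0,2)\times B_1)$, $h\ge0$, and $L_ah\le0$, then $\int_{(1,2)\times B_1}|L_ah|^\gamma\le Nh^\gamma(0)$.

From now on $\gamma$ is the exponent in (d) corresponding to $\delta/2$.

For a ball $Q$ of radius $r$, a smooth coefficient $a$, and $f\in L_n(Q)$, denote by $\cG^a_Qf$ the $W^{1,2}_n(Q)$ solution of $L_av=-f$ vanishing on $\partial'Q$. Put
$$
\langle f\rangle_Q=\sup_a\,r^{-2}\dashint_Q\cG_Q^a|f|,
$$
$$
\fM f(z)=\sup_{Q\ni z}\sup_a\,r^{-2}\cG^a_Q|f|(z),\qquad\fM_sf=(\fM|f|^s)^{1/s},
$$
where the suprema are over smooth coefficients. We apply $\fM$ only to bounded functions, and $\fM f$ is lower semicontinuous. The operator $\cG^a_Q$ preserves positivity, so it obeys H\"older's inequality. Also $\cG^a_Q1\le Nr^2$. Thus for $s\ge1$
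\begin{equation}\label{triv}
\fM f\le N\fM_sf,\qquad\langle f\rangle_Q\le\dashint_Q\fM f,\qquad\langle f\rangle_Q\le N\Big(\dashint_Q|f|^n\Big)^{1/n}.
\end{equation}

\begin{lemma}\label{lemC}
Let $a$ be a coefficient, $g\in W^{1,2}_n(C_R)$, and $g=0$ on $\partial'C_R$. Set $f=I_{C_R}L_ag$. Then
$$
R^{-2}\dashint_{C_R}|g|+\Big(\dashint_{C_{R/2}}|D^2g|^\gamma\Big)^{1/\gamma}\le N(d,\delta)\langle f\rangle_{Q_R}.
$$
\end{lemma}

Proof. We may take $R=1$. By \eqref{triv}, $\langle\cdot\rangle_{Q_1}$ is a continuous seminorm on $L_n(Q_1)$, so we may also assume that $a$ is smooth. Put $h_\pm=\cG^a_{Q_1}f^\pm$. Since $\partial'C_1\subset\partial'Q_1$, we have $g=h_--h_+$ in $C_1$. It therefore suffices to show that, for $h=h_\pm$,
$$
\Big(\int_{C_{1/2}}|D^2h|^\gamma\Big)^{1/\gamma}\le N\dashint_{Q_1}h.
$$
Let $b=a-(\delta/2)D^2h/|D^2h|$, with $b=a$ where $D^2h=0$. Then $b\in\bS_{\delta/2}$ and $L_bh\le-(\delta/2)|D^2h|$. Apply (d), rescaled, in
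$$
(t_1,t_1+9/8)\times B_{3/4}(x_1)\subset Q_1,\qquad-7/8<t_1<-9/16,\quad|x_1|<1/4.
$$
The later half of this cylinder contains $C_{1/2}$, so the left-hand side above is at most $Nh(t_1,x_1)$. Averaging over $(t_1,x_1)$ proves the lemma. \qed

\begin{lemma}\label{lemR}
Suppose that $\|\fM f\|_X\le K\|f\|_X$ for bounded $f$. Then for any coefficient $a$, $\lambda>0$, and $u\in W_X(\Omega)$,
$$
\lambda\|u\|_X\le N(d,\delta,K,X)\|L_au-\lambda u\|_X.
$$
\end{lemma}

Proof. By approximation, let $u\in C_0^\infty(\bR^n)$ and let $a$ be smooth. Put $f=|L_au-\lambda u|I_\Omega$, fix $z\in\Omega$ and $r>0$, and move the origin to $z$. In $C_r$ write $u=u_1+u_2$, where $L_au_2=\lambda u_2$ and $u_1=0$ on $\partial'C_r$. By comparison,
$$
|u_1|\le\cG^a_{Q_r}f\le r^2\fM f
$$
in $C_r$, and by continuity also at $0$. Since $L_a(u_2^2)\ge0$, fact (b) gives $\sup_{C_{r/2}}|u_2|\le N\dashint_{C_r}|u_2|$. The function $\psi=|x|^2+\kappa t+(1+2d/\delta)/\lambda$ satisfies $L_a\psi\le\lambda\psi$ in $C_{r/2}$ and $\psi\ge r^2/4$ on $\partial'C_{r/2}$. Hence
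$$
|u_2(0)|\le N(\lambda r^2)^{-1}\sup_{C_{r/2}}|u_2|.
$$
Altogether, in $\Omega$,
$$
|u|\le r^2\fM f+N\lambda^{-1}\bM\fM f+N(\lambda r^2)^{-1}\bM u.
$$
Take the norms in $X$, and let $\lambda r^2$ be a constant so large that the last term is absorbed. The lemma is proved. \qed

\mysection{The basic estimate}\label{secB}

Let $F(\sfu'',z)$, $\sfu''\in\bS$, $z\in\Omega$, be measurable in $z$, and set
$$
\cF[u]=\kappa\partial_tu+F(D^2u,z).
$$
For $\cA=\bS_\delta$ the next two assumptions are those of \cite{DK19}, except that we allow any $R_0\le\infty$.

\begin{assumption}[$\theta$]\label{as1}
We have $F(0,z)=0$, and $F$ is Lipschitz in $\sfu''$ with constant $K_F$. There are $R_0\in(0,\infty]$ and $\tau_0\ge0$ with the following property. To each $C=C_r(z_0)\subset\Omega$ with $r\le R_0$ there corresponds a convex function $\bar F$ on $\bS$ such that $\bar F(0)=0$, $D\bar F\in\cA$ wherever it exists, and
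$$
\dashint_C\sup_{\tau>\tau_0}\tau^{-1}|F(\tau\sfu'',z)-\bar F(\tau\sfu'')|\,dz\le\theta\quad\text{whenever }|\sfu''|=1.
$$
\end{assumption}

\begin{assumption}\label{as2}
We have $\tau_0=0$, and $D_{\sfu''}F\in\cA$ wherever it exists.
\end{assumption}

The extremal operator
$$
\cP(\sfu'')=\max_{a\in\cA}a^{ij}\sfu''_{ij}
$$
satisfies both assumptions with $\theta=0$ and $R_0=\infty$.

\begin{lemma}\label{lemO}
For $s>1$ and $\mu>0$ there is $\theta=\theta(d,\delta,K_F,s,\mu)>0$ such that the following holds under Assumption \ref{as1} $(\theta)$. Let $u\in C_0^\infty(\bR^n)$ and
$$
f=|\cF[u]|+|D^2u|\wedge\tau_0,\qquad\Phi=\bM\big(\fM_sf+\mu\fM_s(Hu)\big).
$$
If $z\in C_R(z_0)\subset\Omega$, $R\le R_0$, and $\nu\ge4$, then
\begin{align}
\inf_{c\in\bS}\Big(\dashint_{C_{R/\nu}(z_0)}|D^2u-c|^\gamma\Big)^{1/\gamma}&\le N\nu^{\bar d/\gamma}\Phi(z)+N\nu^{-\alpha}\bM(Hu)(z),\label{osc1}\\
\Big(\dashint_{C_{R/4}(z_0)}|D^2u|^\gamma\Big)^{1/\gamma}&\le N\Phi(z)+NR^{-2}\bM u(z),\label{osc2}
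\end{align}
where $N=N(d,\delta,K_F)$.
\end{lemma}

Proof. Let $z_0=0$, and let $\bar F$ correspond to $C_R$. Put
$$
\omega(z)=I_{C_R}(z)\sup_{|\sfu''|>\tau_0}|F(\sfu'',z)-\bar F(\sfu'')|/|\sfu''|.
$$
Then $\omega\le N$. Using a finite $\varepsilon$-net on the unit sphere of $\bS$, we get $\dashint_{C_R}\omega\le N(d,\varepsilon)\theta+N\varepsilon$. So we can choose $\theta$ for which $\dashint_{Q_R}\omega^{s'n}\le\mu^{s'n}$, where $s'=s/(s-1)$. The function $\bar f=I_{C_R}(\kappa\partial_tu+\bar F(D^2u))$ satisfies $|\bar f|\le Nf+\omega Hu$. By (a), in $Q_R$,
$$
\cG^a_{Q_R}(\omega Hu)\le\big(\cG^a_{Q_R}\omega^{s'}\big)^{1/s'}\big(\cG^a_{Q_R}(Hu)^s\big)^{1/s}\le NR^2\mu\,\fM_s(Hu).
$$
Therefore $\langle\bar f\rangle_{Q_R}\le N\Phi(z)$.

Let $v$ solve $\kappa\partial_tv+\bar F(D^2v)=0$ in $C_R$ with $v=u$ on $\partial'C_R$, and put $g=u-v$. By linearization $L_ag=\bar f$ in $C_R$ for some coefficient $a$. Lemma \ref{lemC} yields
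\begin{equation}\label{err}
R^{-2}\dashint_{C_R}|g|+\Big(\dashint_{C_{R/2}}|D^2g|^\gamma\Big)^{1/\gamma}\le N\Phi(z).
\end{equation}
If $l(x)$ is affine, then $v-l$ solves the same equation as $v$, and hence also a homogeneous linear one. By (c), (b), and \eqref{err},
$$
\sup_{C_{R/4}}|D^2v|+R^\alpha[D^2v]_{\alpha;C_{R/4}}\le NR^{-2}\dashint_{C_R}|v-l|\le NR^{-2}\dashint_{C_R}|u-l|+N\Phi(z).
$$
Taking $l=0$ and using \eqref{err} we get \eqref{osc2}. By Poincar\'e's inequality (see \cite[Section 4.2]{Kr08} for the parabolic case), there is $l$ such that $\dashint_{C_R}|u-l|\le NR^2\dashint_{C_R}Hu$. Hence the oscillation of $D^2v$ in $C_{R/\nu}$ is at most $N\nu^{-\alpha}(\bM(Hu)+\Phi)(z)$. Together with \eqref{err} this gives \eqref{osc1}. The lemma is proved. \qed

\begin{theorem}\label{thB}
Suppose that, for some $s>1$ and $K<\infty$,
\begin{equation}\label{bdd}
\|\fM_sf\|_X\le K\|f\|_X\quad\text{for all bounded }f.
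\end{equation}
Then there are $\theta>0$ and $N$, depending only on $d,\delta,K_F,s,K$, and $X$, such that under Assumption \ref{as1} $(\theta)$ every $u\in W_X(\Omega)$ satisfies
\begin{equation}\label{E1}
\|Hu\|_X\le N\|\cF[u]\|_X+NR_0^{-2}\|u\|_X+N\big\||D^2u|\wedge\tau_0\big\|_X.
\end{equation}
If Assumption \ref{as2} also holds, then for all $\lambda>0$
\begin{equation}\label{E2}
\|Hu\|_X+\sqrt\lambda\|Du\|_X+\lambda\|u\|_X\le N(1+\lambda^{-1}R_0^{-2})\|\cF[u]-\lambda u\|_X.
\end{equation}
\end{theorem}

Proof. We may assume that $u\in C_0^\infty(\bR^n)$ and $R_0<\infty$. Take $\nu\ge4$ and $l_0=R_0/(\nu\sqrt d)$. A cell of size $l\le l_0$ with initial corner $z_0$ lies in $C_{R/\nu}(z_0)$, where $R=\nu\sqrt d\,l\le R_0$, and has comparable measure. By Lemma \ref{lemO} we can apply Lemma \ref{lemL} to $h=D^2u$ and
$$
g=N\nu^{\bar d/\gamma}\big(\Phi+R_0^{-2}\bM u\big)+N\nu^{-\alpha}\bM(Hu).
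$$
Since $Hu\le|\cF[u]|+(1+K_F)|D^2u|$, we obtain
$$
\|Hu\|_X\le N\nu^{\bar d/\gamma}\big(\|f\|_X+R_0^{-2}\|u\|_X\big)+N\big(\mu\nu^{\bar d/\gamma}+\nu^{-\alpha}\big)\|Hu\|_X,
$$
with $N$ independent of $\mu$ and $\nu$. Fix $\nu$ and then $\mu$ so that the coefficient of the last norm is at most $1/2$. This determines $\theta$ and proves \eqref{E1}.

Under Assumption \ref{as2} we have $\cF[u]=L_au$ for some coefficient $a$. Lemma \ref{lemR} then gives $\lambda\|u\|_X\le N\|\cF[u]-\lambda u\|_X$. We insert this into \eqref{E1}, and estimate $Du$ by Lemma \ref{lemS} with $\rho=\lambda^{-1/2}$. The theorem is proved. \qed

Here is a result in the opposite direction.

\begin{lemma}\label{lemN}
Let $\lambda>0$, and suppose that for all $u\in C_0^\infty(\bR^n)$
\begin{equation}\label{E3}
\|Hu\|_X+\lambda\|u\|_X\le K\|\kappa\partial_tu+\cP(D^2u)-\lambda u\|_X.
\end{equation}
Then for every ball $Q$ of radius $r$ and every bounded $f$,
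$$
\langle f\rangle_Q\le N(d,\delta,K,X,\lambda r^2)\,\|fI_Q\|_X/\|I_Q\|_X.
$$
\end{lemma}

Proof. By density \eqref{E3} holds in $W_X(\bR^n)$. Fix a smooth coefficient $a$, write $\cG=\cG^a_Q$, and let $\Gamma$ be the best constant in
$$
r^{-2}\dashint_Q\cG|f|\le\Gamma\|f\|_X/\|I_Q\|_X.
$$
It is finite because, $a$ being smooth, $\cG$ is bounded in $L_1(Q)$. By density, it suffices to test this inequality on nonnegative $f\in C_0^\infty(Q)$ with $\|f\|_X=\|I_Q\|_X$.

For such $f$ let $u$ be the bounded classical solution of
$$
\kappa\partial_tu+\cP(D^2u)-\lambda u=-f\quad\text{in }\bR^n.
$$
It is the limit of the solutions of Dirichlet problems in expanding balls. For small $c>0$, a multiple of $\exp(-c\sqrt{1+|z|^2})$ is a supersolution. So $u\ge0$ and $u$ decays exponentially. By the interior $C^{2+\alpha}$ estimates for convex equations, so do $Du$ and $Hu$. In view of \eqref{avg}, $u\in W_X(\bR^n)$. Thus
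$$
\|Hu\|_X+\lambda\|u\|_X\le K\|I_Q\|_X,\qquad\dashint_{2Q}u\le NK/\lambda.
$$
Since $L_au\le\lambda u-f$, the maximum principle shows that in $Q$, for $\rho\le r$,
$$
\cG f\le u+\lambda\cG u\le u+\lambda\cG u_\rho+\lambda\cG|u-u_\rho|.
$$
By Lemma \ref{lemS}, $u_\rho\le N(r/\rho)^{\bar d}K/\lambda$ in $Q$ and $\|u-u_\rho\|_X\le N\rho^2K\|I_Q\|_X$. Averaging over $Q$ and taking the supremum over $f$, we find
$$
\Gamma\le NK(\lambda r^2)^{-1}+NK(r/\rho)^{\bar d}+N_1K\lambda\rho^2\Gamma,
$$
where the constants do not depend on $a$. It remains to take $\rho=r\wedge(2N_1K\lambda)^{-1/2}$. \qed

\mysection{Weighted estimates}\label{secW}

An \emph{adjoint solution} in an open set is a smooth function $W\ge0$ which satisfies there
$$
D_{ij}(a^{ij}W)=\kappa\partial_tW
$$
for some smooth coefficient $a$.

\begin{definition}\label{defW}
Let $p\in(1,\infty)$. A weight $w$ on $\bR^n$ belongs to $A_p(\cA)$ if there is a constant $K$ such that
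\begin{equation}\label{Ap}
\Big(\dashint_Qw\Big)^{1/p}\Big(\dashint_QW^{p'}w^{1-p'}\Big)^{1/p'}\le K\dashint_{2Q}W
\end{equation}
for all balls $Q$ and all adjoint solutions $W$ in $2Q$. The least such $K$ is denoted by $[w]_{p,\cA}$.
\end{definition}

Taking $W=1$ we see that $A_p(\cA)\subset A_p$. If $\cA$ is a single matrix, then $\sup_QW\le N\dashint_{2Q}W$ and the two classes coincide. Set
$$
w(Q)=\int_Qw,\qquad\|f\|_{p,w,Q}=\Big(\frac1{w(Q)}\int_Q|f|^pw\Big)^{1/p}.
$$
By duality, \eqref{Ap} is equivalent to
\begin{equation}\label{dual}
\int_Q|f|W\le2^{-\bar d}K\|f\|_{p,w,Q}\int_{2Q}W\quad\text{for all bounded }f.
\end{equation}

\begin{lemma}\label{lemD}
Let $W$ be an adjoint solution in $Q_2$ with coefficient $a$, and let $f\ge0$ be bounded and vanish outside $Q_1$. Put $v=\cG^a_{Q_{7/4}}f$, $U=Q_{3/2}\setminus\bar Q_{5/4}$, and $m=\sup_Uv$. Then, with $N=N(d,\delta)$,
$$
\int_{Q_1}fW\le Nm\int_{Q_2}W,\qquad m\le N\langle f\rangle_{Q_{7/4}}.
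$$
Consequently, if $\langle f\rangle_Q\le K\|f\|_{p,w,Q}$ for all balls $Q$ and bounded $f$, then $[w]_{p,\cA}\le NK$.
\end{lemma}

Proof. We have $L_av=0$ in $Q_{7/4}\setminus\bar Q_1$, so the second inequality follows from (b). Next, $\int WL_a\phi=0$ for every $\phi\in W^{1,2}_n$ with compact support in $Q_2$. Take $\zeta\in C_0^\infty(Q_{3/2})$ equal to $1$ near $\bar Q_{5/4}$, and $\xi\in C_0^\infty(U)$ equal to $1$ on the supports of the derivatives of $\zeta$. The choice $\phi=\xi^2v^2$ gives
$$
2\int W\xi^2a^{ij}D_ivD_jv=-\int W\big(v^2L_a\xi^2+8\xi v\,a^{ij}D_i\xi D_jv\big),
$$
whence $\int W\xi^2|Dv|^2\le Nm^2\int_{Q_2}W$. The choice $\phi=\zeta v$ gives
$$
\int fW=\int W\big(vL_a\zeta+2a^{ij}D_i\zeta D_jv\big).
$$
The first inequality now follows from the Cauchy--Schwarz inequality. The last assertion follows by scaling and \eqref{dual}. \qed

We need Gehring's lemma for a doubling measure $\mu$ on our metric space (see, e.g., \cite{Za05}). Let $q>1$ and $0\le h\in L_1(2Q,\mu)$, and suppose that
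$$
\Big(\dashint_Ph^q\,d\mu\Big)^{1/q}\le K\dashint_{2P}h\,d\mu\quad\text{for all balls $P$ with }2P\subset2Q.
$$
Then the same inequality holds for $P=Q$ with some $\tilde q>q$ and $\tilde K$ in place of $q$ and $K$. These depend only on $q$, $K$, and the doubling constant.

\begin{lemma}\label{lemG}
If $[w]_{p,\cA}\le K_0$, then there are $\tilde p\in(1,p)$ and $N$, depending only on $d,\delta,p$, and $K_0$, such that $[w]_{\tilde p,\cA}\le N$ and
$$
\fM f\le N\big(\bM_w|f|^{\tilde p}\big)^{1/\tilde p}.
$$
Here $\bM_w$ is the Hardy--Littlewood operator of the measure $w\,dz$.
\end{lemma}

Proof. Since $w\in A_p$, the measure $d\mu=w\,dz$ is doubling. For $h=W/w$, condition \eqref{Ap} says that
$$
\Big(\dashint_Qh^{p'}\,d\mu\Big)^{1/p'}\le2^{-\bar d}K\,\frac{\mu(2Q)}{\mu(Q)}\dashint_{2Q}h\,d\mu.
$$
It also holds on all balls $P$ with $2P\subset2Q$. Gehring's lemma gives the first assertion.

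To prove the second one it suffices, by scaling, to estimate $\cG^a_Q|f|(z)$ for a ball $Q\ni z$ of radius $1$. By comparison,
$$
\cG^a_Q|f|(z)\le\cG^a_{Q_4(z)}\big(|f|I_{Q_2(z)}\big)(z)=\int_{Q_2(z)}|f|G,
$$
where $G\ge0$ is Green's function of $Q_4(z)$ evaluated at $z$. By (a), $\|G\|_{L_{n/(n-1)}}\le N$. Also $\int GL_a\phi=0$ for $\phi\in C_0^\infty(Q_4(z)\setminus\{z\})$. As $a$ is smooth, $G$ is an adjoint solution in $Q_4(z)\setminus\{z\}$.

For $k\ge0$, cover $Q_{2^{1-k}}(z)\setminus Q_{2^{-k}}(z)$ by at most $N$ balls $P$ of radius $2^{-k-2}$ centered in this set. Then $2P\subset Q_{3\cdot2^{-k}}(z)\setminus\{z\}$. By \eqref{dual} with $\tilde p$, the doubling property, and H\"older's inequality,
$$
\int_P|f|G\le N\|f\|_{\tilde p,w,P}\int_{2P}G\le N\big(\bM_w|f|^{\tilde p}(z)\big)^{1/\tilde p}\,2^{-k\bar d/n}.
$$
Summation over $P$ and $k$ proves the lemma. \qed

\begin{theorem}\label{thW}
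Let $p\in(1,\infty)$, $w\in A_p$, and $X=L_p(w)$.

(i) If $[w]_{p,\cA}\le K_0$, then there are $\theta>0$ and $N$, depending only on $d,\delta,K_F,p$, and $K_0$, with the following property. Under Assumption \ref{as1} $(\theta)$, estimate \eqref{E1} holds for all $u\in W_X(\Omega)$. If Assumption \ref{as2} is also satisfied, then \eqref{E2} holds for all $\lambda>0$.

(ii) Conversely, suppose that \eqref{E2} holds for $F=\cP$, $R_0=\infty$, all $u\in C_0^\infty(\bR^n)$, and all $\lambda>0$. Then $w\in A_p(\cA)$.
\end{theorem}

Proof. (i) Take $\tilde p$ from Lemma \ref{lemG} and $s>1$ with $s\tilde p<p$. Since $\bM_w$ is bounded in $L_{p/(s\tilde p)}(w)$, we have \eqref{bdd}, and Theorem \ref{thB} applies.

(ii) Lemma \ref{lemN} with $\lambda=r^{-2}$ gives $\langle f\rangle_Q\le N\|f\|_{p,w,Q}$ for all balls. It remains to use Lemma \ref{lemD}. The theorem is proved. \qed

Introduce the critical exponent
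$$
p(\cA)=\inf\{q>1:\ 1\in A_q(\cA)\}.
$$
Part (iii) below is, in essence, the result of Fabes and Stroock \cite{FS84}.

\begin{corollary}\label{corW}
(i) We have $p(\cA)<n$, and $1\in A_q(\cA)$ if and only if $q>p(\cA)$.

(ii) If $p>p(\cA)$, then $A_{p/p(\cA)}\subset A_p(\cA)$. In particular, $A_{p/n}\subset A_p(\cA)$ for $p\ge n$.

(iii) If $q>\max(p(\cA),\bar d/2)$, then $\cG^a_{Q_1}|f|\le N\|f\|_{L_q(Q_1)}$ for bounded $f$, with $N$ independent of $a$ and $f$.
\end{corollary}

Proof. By \eqref{triv} and Lemma \ref{lemD}, $1\in A_n(\cA)$. Now (i) follows from Lemma \ref{lemG} and H\"older's inequality.

If $w\in A_{p/p(\cA)}$, then $w\in A_{p/q}$ for some $q\in(p(\cA),p)$. Hence $\|f\|_{q,1,Q}\le N\|f\|_{p,w,Q}$, and \eqref{dual} gives (ii).

For (iii), let $f\ge0$ vanish outside $Q_1$ and take $z\in Q_1$. Put $Q^k=Q_{2^{-k}}(z)$ and $v_k=\cG^a_{Q^k}f$ for $k\ge-1$. The function $v_k-v_{k+1}$ is a nonnegative solution of the homogeneous equation in $Q^{k+1}$. By (b) and the boundedness of $\fM$ in $L_q$,
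$$
v_k(z)-v_{k+1}(z)\le N\dashint_{Q^k}v_k\le N4^{-k}\dashint_{Q^k}\fM f\le N2^{-k(2-\bar d/q)}\|f\|_{L_q}.
$$
Since $v_k(z)\to0$ and $\cG^a_{Q_1}f(z)\le v_{-1}(z)$, it remains to sum over $k$. \qed

\begin{remark}
By Corollary \ref{corW} (ii), Theorem \ref{thW} contains the weighted whole-space estimates of \cite[Theorems 3.10, 3.14, 6.6, and 6.8]{DK19}. Indeed, a weight given for $t>0$ can be continued evenly, and $|D^2u|\wedge\tau_0\le\tau_0I_{\operatorname{supp}u}$.
\end{remark}

\mysection{Mixed-norm estimates}\label{secM}

In this section $\cA=\bS_\delta$, the norm in $X$ is \eqref{norm}, and
$$
\bar p_j=\min(p_1,\dots,p_j).
$$
Let $\cM_j$ be the one-dimensional uncentered maximal operator in the variable $z_j$, and put $\cM_{j,\rho}f=(\cM_j|f|^\rho)^{1/\rho}$.

\begin{lemma}\label{lemA}
Let $r_j\in(1,\infty)$ and $\sum1/r_j\le1$. Then there are $\rho_j\in[1,r_j)$ such that $\fM f$ is dominated by a constant times the composition of the operators $\cM_{j,\rho_j}$, $j=1,\dots,n$, taken in a suitable order and applied to $f$.
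\end{lemma}

Proof. Decreasing the $r_j$ and renaming the variables, we may assume that $\sum1/r_j=1$ and $r_1\ge\dots\ge r_n$. Let $J=(-1,1)^n\supset Q_1$ and $\cG=\cG^a_{Q_1}$. Since $\bar d/2<n$, we can choose $q_1<n$ as in Corollary \ref{corW} (iii). For $m\ge2$ set $q_m=n-m+1$. We claim that
\begin{equation}\label{proj}
\cG g\le N\|g\|_{L_{q_m}(J)}
\end{equation}
if $g\ge0$ is bounded and depends only on $z_m,\dots,z_n$.

For $m=1$ this is Corollary \ref{corW} (iii). Let $m\ge2$, and let $Q'$ be the projection of $Q_1$ on these $q_m$ variables. In $Q'$ solve the maximal Pucci equation with constant $\delta$, right-hand side $-g$, and zero data on $\partial'Q'$. The equation is parabolic if $t$ is among the variables, and elliptic otherwise. By (c) and (a) in $q_m$ variables, or by direct integration if $q_m=1$, the solution $\phi$ satisfies $0\le\phi\le N\|g\|_{L_{q_m}}$. Principal submatrices of $a$ have spectrum in $[\delta,\delta^{-1}]$, so $L_a\phi\le-g$ in $Q_1$. Hence $\cG g\le\phi$, and \eqref{proj} follows.

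With $1/r_0=0$, put
$$
\beta_m=(n-m+1)\Big(\frac1{r_m}-\frac1{r_{m-1}}\Big),\qquad
\frac1{\rho_j}=\sum_{m\le j}\frac{\beta_m}{q_m}=\frac1{r_j}+\beta_1\Big(\frac1{q_1}-\frac1n\Big).
$$
Then $\beta_m\ge0$, $\beta_1>0$, $\sum\beta_m=1$, and $1\le\rho_j<r_j$. Let $f$ be bounded on $J$ and, without loss of generality, bounded below by a positive constant. Define
$$
f_0=f,\qquad f_j(z_{j+1},\dots,z_n)=\Big(\int_{-1}^1f_{j-1}^{\rho_j}\,dz_j\Big)^{1/\rho_j},\qquad\pi_j=(f_{j-1}/f_j)^{\rho_j}.
$$
Each $\pi_j$ depends only on $z_j,\dots,z_n$ and has unit integral in $z_j$. So the functions $g_m=(\pi_m\cdots\pi_n)^{1/q_m}$ satisfy $\cG g_m\le N$ by \eqref{proj}. Since
$$
f=f_n\prod_j\pi_j^{1/\rho_j}=f_n\prod_mg_m^{\beta_m},
$$
H\"older's inequality yields $\cG f\le Nf_n$. Finally, $f_n\le N\cM_{n,\rho_n}\cdots\cM_{1,\rho_1}f$ in $J$. Scaling and translation finish the proof. \qed

\begin{lemma}\label{lemE}
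Let $w_j\equiv1$, $\sigma:=\sum1/\bar p_j>1$, and $J=(0,1)^n$. Then for some $\delta\in(0,1)$ there are sets $E_k\subset J$ and adjoint solutions $W_k$ in $\bR^n$ such that $\dashint_QW_k\le1$ for all balls $Q\supset J$ and
$$
\|I_{E_k}\|_X^{-1}\int_{E_k}W_k\to\infty\quad\text{as }k\to\infty.
$$
\end{lemma}

Proof. Set $\bH\phi=D^2\phi$ if $\kappa=0$ and $\bH\phi=\diag(\partial_t\phi,D^2\phi)$ if $\kappa=1$. Suppose that $\phi$ is smooth and $\bH\phi$ is positive definite, with the ratio of any two eigenvalues at most $1/\delta$. The cofactor matrix of $D^2\phi$ is divergence free. Hence the following formulas define an adjoint solution $W$ with an $\bS_\delta$-valued coefficient $a$:
\begin{equation}\label{cof}
\begin{aligned}
W&=(\det D^2\phi)^{1-1/d},&aW&=\cof D^2\phi&&(\kappa=0),\\
W&=\det D^2\phi,&aW&=\partial_t\phi\,\cof D^2\phi&&(\kappa=1).
\end{aligned}
\end{equation}
In both cases $\bH\phi\ge cI$ at a point implies $W\ge c^{n-1}$ there.

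\emph{Step 1. A set with small norm.} Let $i(j)$ be the least index $i$ with $p_i=\bar p_j$. The indices split into blocks of consecutive integers on which $i(j)$ is constant, and $i(j)$ is the first index of its block. Take an integer $M\ge10$ and an even integer $\Lambda\ge M^{n+1}$. Put $\Lambda_j=\Lambda$ if $z_j$ is a space variable and $\Lambda_j=\Lambda^2$ if $z_j=t$. Define
$$
\psi_j=\Lambda_jz_j\ \text{ if }i(j)=j,\qquad\psi_j=\Lambda_jz_j+M^jz_{i(j)}\ \text{ otherwise},
$$
$$
E^0=\{z\in J:\ \psi_j(z)\in(0,1/M)\bmod1\ \text{ for all }j\}.
$$

Consider a block of length $e$ with first index $i$, and fix all variables except $z_i$. The block imposes $e$ conditions of the form $mz_i+c\in(0,1/M)\bmod1$, and each frequency $m$ is at least $M$ times the preceding one. Within an interval of length $l\ge1/m$, such a condition selects a set covered by at most $3ml$ intervals of length $1/(mM)$. By induction, the $z_i\in(0,1)$ satisfying all $e$ conditions form a set of measure at most $(3/M)^e$. The indicator of $E^0$ is a product over the blocks, and $p_i=\bar p_j$ throughout the block. Therefore
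\begin{equation}\label{small}
\|I_{E^0}\|_X\le(3/M)^\sigma.
\end{equation}

Let $J'=(1/4,3/4)^n$. Integrating first in the variables $z_j$ with $i(j)\ne j$, we find $|E^0\cap J'|=(2M)^{-n}$. This set is open. So, for some $h$ with $1/h$ an integer, it contains a union $E$ of cells of the grid with steps $h$ in $x$ and $h^2$ in $t$ such that $|E|\ge(2M)^{-n}/2$. Put $K=M/5$. Since $\sigma>1$, we can fix $M$, independently of $\Lambda$, so that
\begin{equation}\label{gain}
K^{n-1}(2M)^{-n}/2>(3/M)^\sigma.
\end{equation}

\emph{Step 2. One perturbation.} Take a smooth $1$-periodic function $b\ge-1/2$ with zero mean and $b\ge M/4$ on $[0,1/M]$. Let $P_j$ be periodic, with $P_j''=b$ if $z_j$ is a space variable and $P_j'=b$ if $z_j=t$. Take $\zeta\in C_0^\infty(J)$ with $0\le\zeta\le1$ and $\zeta=1$ on $J'$, and set
$$
\Pi=\Lambda^{-2}\zeta\sum_jP_j(\psi_j).
$$
As $\Lambda\to\infty$, the matrix $\bH\Pi$ differs by $O(1/\Lambda)$ from the diagonal matrix whose entry corresponding to $z_j$ is $\zeta b(\psi_j)$. We fix $\Lambda$ so large that, for some constant $K_1$,
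$$
-\tfrac34I\le\bH\Pi\le K_1I\ \text{ in }\bR^n,\qquad\bH\Pi\ge KI\ \text{ on }E.
$$

\emph{Step 3. Iteration.} Let $E_0=J$. Obtain $E_{k+1}$ from $E_k$ by replacing each of its cells, which have size $h^k$, with a scaled copy of $E$. Let $\Pi_k$ be the sum over these cells of the corresponding translates of $h^{2k}\Pi(h^{-2k}t,h^{-k}x)$. Put
$$
\phi_k=\kappa t+|x|^2/2+\sum_{m<k}K^m\Pi_m.
$$
By induction, $\bH\phi_m\ge K^mI$ on $E_m$. On $E_m\setminus E_{m+1}$, $m<k$, we have $\bH\phi_k=\bH\phi_{m+1}$. Since $K\ge2$, on this set
$$
\tfrac14K^mI\le\bH\phi_k\le(1+2K_1)K^mI.
$$
The same bounds with $m=k$ hold on $E_k$, and $\bH\phi_k=I$ outside $J$. Thus \eqref{cof} with $\phi=\phi_k$ defines adjoint solutions $W_k$, with $\delta=(4+8K_1)^{-1}$ independent of $k$.

The determinant is a null Lagrangian, so $\dashint_Q\det D^2\phi_k=1$ for $Q\supset J$. This gives $\dashint_QW_k\le1$. Next, split each coordinate into the number of a grid interval and the position inside it. Then $I_{E_{k+1}}$ becomes the tensor product of $I_E$ and $I_{E_k}$. Mixed norms are multiplicative on tensor products, so by \eqref{small}
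$$
\|I_{E_k}\|_X=\|I_E\|_X^k\le(3/M)^{\sigma k},\quad\text{while}\quad\int_{E_k}W_k\ge\big(K^{n-1}|E|\big)^k.
$$
By \eqref{gain} the lemma is proved. \qed

\begin{theorem}\label{thM}
Let $p_1,\dots,p_n\in(1,\infty)$.

(i) Suppose that there are $r_j\in(1,\bar p_j]$ such that $\sum1/r_j\le1$ and $w_j\in A_{p_j/r_j}(\bR)$. Then for every $\delta\in(0,1)$ there are $\theta>0$ and $N$, depending only on $d,\delta,K_F$, the exponents, and the $A_{p_j/r_j}$ constants of the $w_j$, for which the conclusions of Theorem \ref{thB} hold in $X$. For $w_j\equiv1$ this is the case whenever \eqref{mixed} holds.

(ii) If \eqref{mixed} fails and $w_j\equiv1$, then there is $\delta\in(0,1)$ such that \eqref{E2} with $\lambda=1$ is false on $C_0^\infty(\bR^n)$ for Pucci's operator $F=\cP$, whatever the constant.
\end{theorem}

Proof. (i) Take $\rho_j$ from Lemma \ref{lemA} and $s>1$ such that $s\rho_j<r_j$ for all $j$. Then $\fM_s$ is dominated by a composition of the operators $\cM_{j,s\rho_j}$. Each of them is bounded in $X$ by Lemma \ref{lemApp}. So \eqref{bdd} holds and Theorem \ref{thB} applies.

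(ii) Take $\delta$, $E_k$, and $W_k$ from Lemma \ref{lemE}, and let $Q=Q_{\sqrt d}\supset J$. If the estimate were true, Lemmas \ref{lemD} and \ref{lemN} would give
$$
\int_{E_k}W_k\le N\langle I_{E_k}\rangle_{(7/4)Q}\int_{2Q}W_k\le N\|I_{E_k}\|_X
$$
with $N$ independent of $k$. This contradicts Lemma \ref{lemE}. The theorem is proved. \qed

\begin{remark}\label{remM}
Theorem \ref{thM} contains \cite[Theorems 3.15 and 6.9]{DK19}. Now let all $p_j=p$. Part (ii) shows that $p(\bS_\delta)\to n$ as $\delta\downarrow0$, in the parabolic case as well as in the elliptic one. If $p>n$, we can take $1/r_j=1-(n-1)/p$ for one index and $r_j=p$ for the others. Then (i) applies to every weight which depends on one variable and belongs to $A_{p-n+1}(\bR)$. Examples are $|x_1|^q$ and $|t|^q$ with $-1<q<p-n$.
\end{remark}

\mysection{Elliptic case. The critical exponent}\label{secP}

Here $\kappa=0$, $0<\delta\le1/d$, and
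$$
\cA=\cT_\delta:=\{a\in\bS_\delta:\tr a=1\},\qquad p_*=d\big(1-(d-1)\delta\big)\in[1,d).
$$
For $A\in\bS$ with least eigenvalue $\lambda_1(A)$, put
$$
\cP^-(A)=\min_{a\in\cT_\delta}a^{ij}A_{ij}=\delta\tr A+(1-d\delta)\lambda_1(A).
$$
The function $T$ in the next proof, and the inequality for its integral, are the simplest case of \cite[Proposition 3.2]{CTW26}. We include the argument, since we need it without the restriction $p>d/2$ of the main theorems there.

\begin{lemma}\label{lemP}
If $p_*<p<2$, then $\langle f\rangle_{B_1}\le N(d,\delta,p)\|f\|_{L_p(B_1)}$ for bounded $f$.
\end{lemma}

Proof. Let $\det_+A=\det A$ if $A\ge0$, and $\det_+A=0$ otherwise. For $\tr A\ge0$ set
$$
T(A)=\int_0^\infty\tau^{-p-1}\big[{\det}_+(I-\tau A)-1+\tau\tr A\big]\,d\tau.
$$
The largest eigenvalue of such an $A$ is comparable to $|A|$. So the bracket is bounded by $N\min(\tau^2|A|^2,\tau|A|)$. Hence the integral converges absolutely, and $T$ is continuous and homogeneous of degree $p$.

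Let $\psi\in C^2(\bar B_1)$ vanish on $\partial B_1$, and put $V=(|x|^2-1)/2-\tau\psi$. Take $|e|=1$ and $0<c<\partial_rV(e)$. On $\partial B_1$ the function $V-ce\cdot x$ is smallest at $e$, where its outward derivative is positive. So its minimum over $\bar B_1$ is attained inside, at a point where $DV=ce$ and $D^2V\ge0$. By the area formula,
$$
\int_{B_1}{\det}_+(I-\tau D^2\psi)\ge\frac1d\int_{\partial B_1}(1-\tau\partial_r\psi)_+^d\ge|B_1|-\tau\int_{B_1}\Delta\psi.
$$
The resulting inequality extends by density to $\psi\in W^2_d(B_1)$ vanishing on $\partial B_1$. If also $\Delta\psi\ge0$, Fubini's theorem gives
\begin{equation}\label{Tpos}
\int_{B_1}T(D^2\psi)\ge0.
\end{equation}

Next we show that $T(A)<0$ if $A\ne0$, $\tr A\ge0$, and $\cP^-(A)\le0$. For such $A$ we have $\beta:=-\lambda_1(A)>0$. Normalize $A$ so that the mean of the other eigenvalues is $1$, that is, $\tr A=d-1-\beta$. Then $\cP^-(A)\le0$ means that $1+\beta\ge d/p_*$. By the inequality between the arithmetic and geometric means,
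$$
{\det}_+(I-\tau A)\le(1+\beta\tau)(1-\tau)_+^{d-1}.
$$
So the bracket in the definition of $T$ is at most
$$
\big[(1-\tau)_+^d-1+d\tau\big]-(1+\beta)\tau\big[1-(1-\tau)_+^{d-1}\big].
$$
Integrating the first term by parts, we get
$$
T(A)\le\Big(\frac dp-1-\beta\Big)\int_0^\infty\tau^{-p}\big[1-(1-\tau)_+^{d-1}\big]\,d\tau<0.
$$
By compactness and homogeneity there are $N$ and $c>0$ such that
\begin{equation}\label{Tneg}
T(A)\le N(\cP^-(A))_+^p-c|A|^p\quad\text{whenever }\tr A\ge0.
\end{equation}

Now use (c) to solve $\cP^-(D^2\psi)=|f|$ in $B_1$ with $\psi=0$ on $\partial B_1$. Then $L_a\psi\ge|f|$ for every coefficient $a$, including $a=I/d$. Hence $\Delta\psi\ge0$ and $\cG^a_{B_1}|f|\le-\psi$. By \eqref{Tpos} and \eqref{Tneg},
$$
\|\psi\|_{L_1(B_1)}\le N\|D^2\psi\|_{L_p(B_1)}\le N\|f\|_{L_p(B_1)}.
$$
The lemma is proved. \qed

For $p_*\ge2$ we use the following result of Hung and Wu \cite[Lemma 2.1 and Proposition 2.3]{HW26}. Let $d\ge3$, $\delta<1/d$, and $\max(2,p_*)<p<d$. If $B$ is a ball centered at $0$, $a$ is smooth and $\cT_\delta$-valued, $f$ is smooth, and $v=\cG^a_Bf$, then
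\begin{equation}\label{HW}
\Big|\int_{\partial B}\partial_rv\Big|\le N(d,\delta,p,B)\|f\|_{L_p(B)}.
\end{equation}

\begin{theorem}\label{thP}
We have $p(\cT_\delta)=p_*$. Consequently, for $\cA=\cT_\delta$ the conclusions of Theorem \ref{thB} hold in $L_p(w)$ whenever $p>p_*$ and $w\in A_{p/p_*}$. If $1<p\le p_*$, then \eqref{E2} is false in $L_p$ for $F=\cP$.
\end{theorem}

Proof. If $p_*<2$, the inequality $p(\cT_\delta)\le p_*$ follows from Lemmas \ref{lemP} and \ref{lemD} and scaling.

Let $2\le p_*<p<d$. Take $v$ and $m$ as in Lemma \ref{lemD}, with $0\le f\in C_0^\infty(B_1)$. By Harnack's inequality in the annulus, $m\le N\min_{\partial B_{3/2}}v$. For $k=k(d,\delta)$ large, $|x|^{-k}-(7/4)^{-k}$ is a subsolution in $B_{7/4}\setminus B_{3/2}$. Comparison with it shows that $m\le-N\partial_rv$ on $\partial B_{7/4}$. Thus $m\le N\|f\|_{L_p}$ by \eqref{HW}. Lemma \ref{lemD}, density, and scaling give \eqref{dual} with $w=1$. So again $p(\cT_\delta)\le p_*$.

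For the opposite inequality we use radial solutions, as Pucci did. Set $r=|x|$, $\sigma=d-d/p_*$, and
$$
\chi=(\varepsilon^2+r^2)^{-\sigma/2},\qquad\hat\chi=\chi+\frac{r\chi'}{d-1},\qquad A=\hat\chi I+(\chi-\hat\chi)\frac{x\otimes x}{r^2}.
$$
The matrix $A$ is smooth and divergence free, and
$$
1\ge\frac{\hat\chi}{\chi}\ge1-\frac\sigma{d-1}=\frac\delta{1-(d-1)\delta}.
$$
Hence $A/\tr A\in\cT_\delta$, and $W=\tr A$ is an adjoint solution comparable to $\chi$. Its integral over $B_2$ is bounded as $\varepsilon\downarrow0$. So $w\in A_p(\cT_\delta)$ implies
\begin{equation}\label{rad}
\int_{B_1}|x|^{-\sigma p'}w^{1-p'}\,dx<\infty.
\end{equation}
For $w=1$ this means that $p>p_*$. The remaining assertions follow from Theorem \ref{thW} and Corollary \ref{corW}. The theorem is proved. \qed

\begin{remark}
If $w$ is homogeneous of degree $q$, then \eqref{rad} requires $q<d(p/p_*-1)$. Thus for $p>p_*$ the weight $|x|^q$ is in $A_p(\cT_\delta)$ exactly when $-d<q<d(p/p_*-1)$. Letting $\delta\downarrow0$, we also see that the bound $p-d$ for $|x_1|^q$ in Remark \ref{remM} cannot be increased in the elliptic case.
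\end{remark}

\begin{remark}
For $d\ge3$, \cite[Theorem 1.2]{CTW26} gives an explicit number $P\ge d/2$, depending on $d$ and $\delta$, such that the maximum principle for $\bS_\delta$ with free term in $L_p$ holds for $p>P$ and fails for $1<p<P$. By Lemma \ref{lemD} and Corollary \ref{corW} (iii),
$$
P=\max\big(p(\bS_\delta),d/2\big).
$$
So $p(\bS_\delta)=P$ whenever $P>d/2$. We do not compute $p(\bS_\delta)$ in the remaining case. However, replacing $(a,W)$ by $(a/\tr a,W\tr a)$ shows that $p(\bS_\delta)\le p(\cT_{\delta'})$ with $1/\delta'=1+(d-1)\delta^{-2}$. In particular, $p(\bS_\delta)\to1$ as $\delta\uparrow1$.
\end{remark}

\mysection{Appendix}

The following is a standard consequence of the extrapolation theorem of Rubio de Francia \cite{RF84}; compare \cite[Theorem 8.1]{DK19}. That theorem says the following. Suppose a family of pairs $(g,f)$ satisfies $\|g\|_{L_q(v)}\le N\|f\|_{L_q(v)}$ for one $q\in(1,\infty)$ and all $v\in A_q(\bR)$, with $N$ controlled by the $A_q$ constant of $v$. Then the same is true for every $q\in(1,\infty)$.

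\begin{lemma}\label{lemApp}
Let the norm in $X$ be \eqref{norm}, $1\le\rho<\min(p_1,\dots,p_j)$, and $w_j\in A_{p_j/\rho}(\bR)$. Then $\cM_{j,\rho}$ is bounded in $X$. In particular, $\bM\le N\cM_n\cdots\cM_1$ is bounded in $X$.
\end{lemma}

Proof. It suffices to estimate the $j$ innermost integrals for fixed $z_{j+1},\dots,z_n$. Replacing $f$ by $|f|^\rho$, we may assume that $\rho=1$. For $0\le i<j$, let $g_i$ and $f_i$ be the results of taking the first $i$ norms in \eqref{norm} of $\cM_jf$ and $f$, respectively. We regard them as functions of $z_j$, with the other variables as parameters. We claim that
$$
\|g_i\|_{L_q(v)}\le N\|f_i\|_{L_q(v)}\quad\text{for all }q\in(1,\infty),\ v\in A_q(\bR).
$$
For $i=0$ this is Muckenhoupt's theorem. If it is true for $i-1$, take $q=p_i$, raise to the power $p_i$, and integrate against $w_i\,dz_i$. By Fubini's theorem we get the claim for $i$ with $q=p_i$, and by extrapolation for all $q$. The case $i=j-1$, $q=p_j$, $v=w_j$ is the desired estimate. \qed

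\end{document}
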